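\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\bM{\mathbb{M}}
\newcommand\bF{\mathbb{F}}
\newcommand\cF{\mathcal{F}}
\newcommand\cE{\mathcal{E}}
\newcommand\cN{\mathcal{N}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Strong solutions: the sharp order of smallness]
{On strong solutions of It\^o's equations with Morrey diffusion gradient and drift. The sharp order of smallness}
\author{Claude}
\date{Autonomous unpublished manuscript}

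\begin{abstract}
We prove strong existence and conditional pathwise uniqueness for uniformly nondegenerate It\^o equations in $\bR^d$ whose diffusion gradient and drift have $L_{p,q}$ Morrey norm at most $\eps d^{1/2-3/(2q)}$. Here $p,q>2$ and $\eps$ does not depend on $d$. This order is exact for each of the two coefficients. The exact order is also found for form-bounded diffusion gradient and drift.
\end{abstract}

\maketitle

\section{Introduction}

N.V. Krylov \cite{Kr1} proved that a uniformly nondegenerate It\^o equation has a strong solution from every point if its drift and the gradient of its diffusion coefficient are small in a scale invariant Morrey norm. In this paper we determine how small they have to be, up to a factor independent of the dimension.

Let $d\ge3$, let $w_t$ be a $d_1$-dimensional Wiener process, and let $b$ and $\sigma$ be Borel functions on $\bR^{d+1}$ with values in $\bR^d$ and in the $d\times d_1$ matrices. We fix $\delta\in(0,1]$ and always assume that the eigenvalues of $a=\sigma\sigma^*$ lie in $[\delta,\delta^{-1}]$. The equation is
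\begin{equation}\label{sde}
x_t=x+\int_0^t\sigma(s,x_s)\,dw_s+\int_0^t b(s,x_s)\,ds .
\end{equation}
Our hypotheses are invariant under time shifts, so other initial times are covered too. A solution is called strong if it is adapted to the completed filtration $\cF^w_t$ of $w$.

The study of strong solutions with irregular drift goes back to Zvonkin \cite{Zv} and Veretennikov \cite{Ve}. For additive noise, subcritical $L_{p,q}$ drifts were treated by Krylov and R\"ockner \cite{KR}. Critical ones were treated by Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM} for almost every starting point, and by R\"ockner and Zhao \cite{RZ} for every starting point.

In the main theorem of \cite{Kr1} the matrix $\sigma$ may be discontinuous. Each of $D\sigma$ and $b$ is the sum of a function in $L_2(\bR,L_\infty)$ and a function $f$ such that $\rho(\fint_B|f(t,x)|^p\,dx)^{1/p}\le\eps_0$ for all $t$ and all balls $B$ of small radius $\rho$. There $p>2$ for $D\sigma$ and $p>2\vee(d/2)$ for $b$. Morrey conditions in $(t,x)$ are considered in the book \cite{Kr2}. Form-bounded coefficients were studied by Kinzebulatov and Madou \cite{KM} for constant $\sigma$, by Boutiah and Kinzebulatov \cite{BK} for $b=0$, and by Luo and Zhao \cite{LZ} in general. The result of \cite{LZ} removes the restriction $p>d/2$ from \cite{Kr1}, and an example there shows that some smallness of the drift is necessary.

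In \cite{Kr1,KM,BK,LZ} the admissible size is a small constant with unspecified dependence on $d$. To reach individual starting points, these papers use $L_r$ estimates with $r$ at least of order $d$.

We show that the right size of $\eps_0$ is $\sqrt d$. Strong solutions exist if $\eps_0=\eps(\delta,p)\sqrt d$. They may fail to exist if $\eps_0$ is a large absolute constant times $\sqrt d$, even when $\sigma=I$, and even when $b=0$ and $a=I$. For the whole scale of mixed-norm Morrey classes, with space exponent $p>2$ and time exponent $q\in(2,\infty]$, the threshold is of exact order
$$
d^{\frac12-\frac3{2q}} .
$$
We also find the exact order under the hypotheses of \cite{LZ}. For instance, our theorem applies in all dimensions to
$$
\sigma(x)=I+\beta\,\frac{xx^*}{|x|^2},\qquad b(x)=-\beta'\sqrt d\,\frac{x}{|x|^2}\qquad(0/0:=0)
$$
as soon as $|\beta|$ and $|\beta'|$ are below one absolute constant.

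The main obstacle is the variable diffusion. Writing the generator in divergence form creates the drift $\dv a$, which can be $\sqrt d$ times larger than $|D\sigma|$. We get around this by a maximum principle for the Gaussian Morrey norm $\sup_{y,s}s^\kappa P_s\phi^2(y)$, where $P_s$ is the heat semigroup and $\kappa$ does not depend on $d$ (Lemma \ref{key}). At a maximum point the averaged diffusion contributes a term of the good sign. The remainder involves only the Gaussian divergence of $a$, which Meyer's inequality controls in all dimensions.

The other ingredients come from earlier work. The parabolic system for moments of derivatives is used in \cite{BFGM,LZ}. Obtaining strong solutions from a bound on the Wiener chaos expansion is the method of \cite{VK,Kr1}; we phrase it as compactness, as in \cite{RZ}. The passage from weak to pathwise uniqueness is in the spirit of Cherny \cite{Ch}. Our examples combine self-similarity and a positive Lyapunov exponent, as in \cite{LZ}, with alternating shears, which are also used in \cite{HR}.

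As for notation, $D$ is the gradient in $x$, repeated indices are summed, and $|\cdot|$ is the square root of the sum of squares of all entries. Set
$$
L=\tfrac12a^{ij}D_{ij}+b^iD_i,\qquad
Mf(t,x)=\sup_{\rho\le1}\fint_{B_\rho(x)}|f(t,y)|\,dy,
$$
where $B_\rho(x)$ is the ball of radius $\rho$ centered at $x$ and $B_\rho=B_\rho(0)$. In the norm of $L_{p,q}$ the inner integration is in $x$, with power $p$. Unless stated otherwise, \emph{constants $C$ depend only on $\delta,p,q$}, and $C_\eta$ also on $\eta$. Constants $N$ may depend on all the data, including $d$ and the time horizon, but not on the smoothness of approximating coefficients.

\section{Setting and main results}

Fix $p\in(2,\infty)$ and $q\in(2,\infty]$ with $d/p+2/q\ge1$. Without the last inequality the first class below is trivial.

\begin{definition}
Let $f\ge0$ be a Borel function on $\bR^{d+1}$. We write $f\in\bM_{p,q}(K)$ if there is $\rho_0>0$ such that
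$$
\rho\Big(\fint_t^{t+\rho^2}\Big(\fint_{B_\rho(x)}f^p(s,y)\,dy\Big)^{q/p}ds\Big)^{1/q}\le K
\quad\text{for all $t$, $x$ and $\rho\le\rho_0$},
$$
with the essential supremum in $s$ if $q=\infty$. We write $f\in\bF(K,g)$ if for almost all $t$
$$
\int f^2(t,x)\psi^2\,dx\le K^2\int|D\psi|^2\,dx+g(t)\int\psi^2\,dx,\qquad\psi\in W^1_2(\bR^d).
$$
\end{definition}

\begin{assumption}\label{ass}
The Sobolev derivative $D\sigma$ exists and $|D\sigma|+|b|\le f+\sqrt{g(t)}$ (a.e.), where $0\le g\in L_{1,\rm loc}(\bR)$ and one of the following holds:
$$
\text{(M)}\quad f\in\bM_{p,q}\big(\eps d^{\frac12-\frac3{2q}}\big);
\qquad\qquad
\text{(F)}\quad f\in\bF\big(\eps d^{-\frac12},g\big).
$$
In case (F) we put $p=4$, $q=\infty$, whatever $d$ is.
\end{assumption}

\begin{theorem}\label{main}
There is $\eps=\eps(\delta,p,q)>0$, independent of $d$, $d_1$, $\rho_0$ and $g$, such that under Assumption \ref{ass}, for each $x\in\bR^d$, equation \eqref{sde} has a strong solution with the following properties.

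{\rm(a)} If $p_0,q_0\in(1,\infty)$, $d/p_0+2/q_0<2$, $T<\infty$ and $k=1,2,\dots$, then there is $N$ such that for all Borel $V\ge0$
$$
E\Big(\int_0^TV(t,x_t)\,dt\Big)^k\le N\|V\|^k_{L_{p_0,q_0}}.
$$

{\rm(b)} For all $0<s<T<\infty$
$$
\int_s^T\big(|b|+M|D\sigma|\big)^2(t,x_t)\,dt<\infty\quad\text{(a.s.)}.
$$

Any solution of \eqref{sde} with property {\rm(b)}, on any filtered probability space, coincides with this strong solution.
\end{theorem}

The proof takes up Sections \ref{aux}--\ref{uniq}. The next theorem, proved in Section \ref{examples}, shows that neither power of $d$ in Assumption \ref{ass} can be improved.

\begin{theorem}\label{sharp}
There is an absolute constant $K$ such that for every $d\ge3$ there are two equations, one with $\sigma=I$ and one with $b=0$, $a=I$, $d_1=d+1$, with the following properties. Their coefficients satisfy
$$
|D\sigma|+|b|\le f_0:=Kt^{-1/2}I_{\{t>0,\ ||x|-\sqrt{dt}\,|\le K\sqrt t\}},
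$$
and for $x=0$ each of them has a weak solution, unique in law, but no strong solution. Moreover, with an absolute constant $K'$,
$$
f_0\in\bM_{p,\infty}(K'\sqrt d)\quad(2<p\le d),\qquad f_0\in\bF(K'd^{-1/2},0),
$$
and for $q<\infty$ and $d\ge2p\vee16K^2$ we have $f_0\in\bM_{p,q}\big(C(p,q)d^{\frac12-\frac3{2q}}\big)$.
\end{theorem}

\begin{remark}
The setting of \cite{Kr1} is case (M) with $q=\infty$ and $p=p_{D\sigma}\wedge p_b$. Thus the existence part of its main theorem, including (a), holds with $\eps_0=\eps_0'=\eps\sqrt d/2$. Here $\eps$ does not depend on $d,d_1,p_0,q_0,\rho_{D\sigma}$, and $p_b>d/2$ is not needed. By H\"older's inequality one $\eps$ serves all $p\ge3$. Our uniqueness class (b) differs from that of \cite{Kr1}, but under the hypotheses of \cite{Kr1} the two solutions agree, because ours has property (a). If $|b|+|D\sigma|$ is locally bounded in $\{t>0\}$, then every solution has property (b).
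\end{remark}

\begin{remark}
The form bound of \cite{KM,BK,LZ} is $K^2$ in our notation. So, for variable $\sigma$, its critical value has order $1/d$. We do not claim that in our range of constants the solutions form a Sobolev flow, as they do in \cite{LZ}. We also do not find the exact values of the thresholds: the two theorems determine them up to factors depending only on $\delta,p,q$.
\end{remark}

\section{Auxiliary results}\label{aux}

By H\"older's inequality we may assume that $p\le q$. Set
$$
\varrho=\frac{2p}{p-2},\qquad\kappa=\frac1\varrho<\frac12,\qquad\varrho'=\frac{\varrho}{\varrho-1},\qquad\text{so that }2\varrho'<p .
$$
Let $\gamma_{y,s}$ be the normal law with mean $y$ and covariance $sI$, and $P_sh(y)=\int h\,d\gamma_{y,s}$. When one such measure $\gamma$ is singled out, $\|\cdot\|_r$ is the norm in $L_r(\gamma)$, $\|\cdot\|=\|\cdot\|_2$, and $D^*H=s^{-1}(x-y)^jH^j-D_jH^j$ is the adjoint of $D$. On matrices $D^*$ acts row by row.

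In the first two lemmas $\gamma=\gamma_{0,1}$, and $O_uh(x)=P_{1-e^{-2u}}h(e^{-u}x)$ is the Ornstein--Uhlenbeck semigroup. The following facts are standard (see \cite{Bo,Nu}):
\begin{gather}
\sqrt s\,|DP_sh|+s|D^2P_sh|\le3\sup|h|,\label{heat}\\
|DO_uh|^2+2u|D^2O_uh|^2\le2O_u|Dh|^2,\qquad\|h-O_uh\|^2\le u\|Dh\|^2,\label{ou}\\
\|D^*H\|\le\|H\|+\|DH\|,\qquad\int h^2\log(h^2/\|h\|^2)\,d\gamma\le2\|Dh\|^2 .\label{ls}
\end{gather}
We also use Meyer's inequality (\cite[Proposition 1.5.8]{Nu}):
\begin{equation}\label{meyer}
\|D^*H\|_p\le C(p)\|DH\|_p\quad\text{if }\int H\,d\gamma=0 .
\end{equation}
It holds for matrices $H$ with the same constant. To see this, apply it to $H^*\xi$ with a standard normal vector $\xi$ and average the $p$th powers over $\xi$.

The first lemma is proved by an argument of Ledoux \cite{Le1}.

\begin{lemma}\label{sob}
Let $\phi\ge0$ be bounded and Lipschitz, $\|\phi\|=1$, and $P_s\phi^2\le4s^{-\kappa}$ on $\bR^d$ for $s\le1$. Set $\cE=1+\|D\phi\|^2$. Then for all $X\ge0$ and $\eta>0$
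$$
X\|\phi\|_\varrho^2\le\eta\cE+C_\eta X^{\varrho'}.
$$
\end{lemma}

Proof. For $u\le1/2$ we have $O_u\phi\le(O_u\phi^2)^{1/2}\le2u^{-\kappa/2}$. Given $l\ge8$, take $u=(4/l)^{2/\kappa}$. By \eqref{ou}
$$
\gamma(\phi>l)\le\gamma(|\phi-O_u\phi|>l/2)\le Cl^{-2-2\varrho}\|D\phi\|^2 .
$$
Hence $\|\phi\|_\varrho^2\le\|\phi\|_{2\varrho}^2\le C\cE^{1/\varrho}$, and Young's inequality finishes the proof. \qed

\medskip
The next lemma is needed only in case (F). Put $\|\psi\|_\star^2=\|\psi\|^2+d^{-1}\|D\psi\|^2$.

\begin{lemma}\label{form}
Let $A$ be a smooth $d\times d$ matrix function with bounded derivatives, operator norm at most $\delta^{-1}$, and $\int A\,d\gamma=0$. Suppose that $\|\psi DA\|\le\theta\|\psi\|_\star$ for all bounded Lipschitz $\psi$, where $\theta\le1$. Then for all bounded Lipschitz $\phi$ and $R\ge3$
$$
\|\phi D^*A\|\le C(R^2\theta+R^{-1})(\|D\phi\|+\|\phi\|_4).
$$
\end{lemma}

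Proof. Take $0\le\chi\le1$ equal to $1$ on $B_{R\sqrt d}$ and to $0$ outside $B:=B_{2R\sqrt d}$, with $|D\chi|\le1$. Set $\tau=1/d$, $A'=A-O_\tau A$, $\phi'=\phi-O_\tau\phi$, and write
$$
\phi D^*A=(1-\chi)\phi D^*A+\chi\phi D^*O_\tau A+\chi\phi'D^*A'+\chi(O_\tau\phi)D^*A' .
$$
Call the norms of these four terms $I_1,\dots,I_4$.

We have $|D^*A|\le|x|/\delta+\sqrt d|DA|$, and $\sqrt d\le|x|$ where $\chi<1$. Therefore
$$
I_1\le C\||x|I_{|x|>R\sqrt d}\|_4\|\phi\|_4+\theta(\|D\phi\|+\|\phi\|).
$$
The first norm is at most $C/R$, because $|x|^4\le Ce^{|x|^2/8}$ and $\int e^{|x|^2/4}d\gamma=2^{d/2}$.

Let $U_u=O_u|DA|^2$ and $U=U_\tau$. Differentiating the kernel of $O_\tau$ and using the Cauchy inequality twice, we get $|D\sqrt{O_\tau U}|^2\le d(O_\tau U^2)^{1/2}$. So
$$
\|U\|^2=\int|DA|^2O_\tau U\,d\gamma\le\theta^2\|\sqrt{O_\tau U}\|_\star^2\le2\theta^2\|U\| .
$$
Thus $\|DO_\tau A\|_4\le C\theta$ by \eqref{ou}, and $I_2\le C\theta\|\phi\|_4$ by \eqref{meyer}.

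Since $|D\sqrt{O_u\psi^2}|^2\le O_u|D\psi|^2$, we have $\int U_u\psi^2d\gamma=\int|DA|^2O_u\psi^2d\gamma\le\theta^2\|\psi\|_\star^2$. Also, by \eqref{ou},
$$
|A'|=\Big|\int_0^\tau(\Delta-x\cdot D)O_uA\,du\Big|\le C\int_0^\tau\big(\sqrt{d/u}+|x|\big)U_u^{1/2}\,du .
$$
It follows that
\begin{equation}\label{high}
\|I_B\psi A'\|\le CR\theta\|\psi\|_\star,\qquad\|\psi DA'\|\le C\theta\|\psi\|_\star .
\end{equation}
On $B$ we have $|D^*A'|\le\sqrt d(2R|A'|+|DA'|)$, and $\sqrt d\|\phi'\|_\star\le C\|D\phi\|$ by \eqref{ou}. Hence $I_3\le CR^2\theta\|D\phi\|$.

For a vector field $H$, two integrations by parts and the identity $D_jD^*H=H^j+D^*D_jH$ give
$$
\|\psi D^*H\|^2=\int\big(2\psi(D^*H)H\cdot D\psi+\psi^2|H|^2+\psi^2D_iH^jD_jH^i+2\psi H^jD_jH^iD_i\psi\big)\,d\gamma .
$$
Summing over the rows of $A'$, we find
$$
\|\psi D^*A'\|\le C\big(\||D\psi|A'\|+\|\psi A'\|+\|\psi DA'\|\big).
$$
Take $\psi=\chi O_\tau\phi$. By \eqref{ou}, $\||DO_\tau\phi|\|_\star+\|O_\tau\phi\|_\star\le C(\|D\phi\|+\|\phi\|)$. Now \eqref{high} gives $I_4\le CR\theta(\|D\phi\|+\|\phi\|)$. \qed

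\medskip
Call a function of $(t,x)$ \emph{regular} if it is Borel, smooth in $x$, and bounded together with each of its $x$-derivatives. In the rest of this section $\sigma$ and $b$ are regular and satisfy Assumption \ref{ass}. Truncating $f$, we may assume that it is bounded. Set
$$
\Lambda(t,y,s)=\sqrt s\,\big(P_sf^p(t,\cdot)(y)\big)^{1/p}\ \text{ in case (M)},\qquad\Lambda=0\ \text{ in case (F)}.
$$
If $q<\infty$, then $\Lambda$ is small only on average in time. We compensate for this by a weight.

\begin{lemma}\label{gauge}
Let $\eta\in(0,1)$ and $K\ge1$. If $\eps\le\eps(\eta,K,p,q)$, then there are $s_0=s_0(d,p,q,\eps,\rho_0)\in(0,1]$ and a function $\Psi(t,y,s)\ge0$, $0<s\le s_0$, smooth in $(y,s)$ and Lipschitz in $t$, such that
\begin{equation}\label{psi}
\Psi+s|D\Psi|^2+s\sqrt d\,|D^2\Psi|+s|\partial_s\Psi|\le\eta,\qquad
s\partial_t\Psi+K\Lambda^p\le2\eta\quad(\text{a.e. }t).
\end{equation}
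\end{lemma}

Proof. In case (F) take $\Psi=0$ and $s_0=1$. Consider case (M) and put $\hat f=\eps d^{1/2-3/(2q)}$ and $k=p(1-2/q)\le d$.

The measure $\gamma_{y,s}$ is the mixture of the uniform laws on $B_{R\sqrt s}(y)$, where $R^2$ is chi-square with $d+2$ degrees of freedom. We have $ER^{-d}=2^{-d/2}/\Gamma(1+d/2)\le(e/d)^{d/2}$. Hence both $ER^{-k}$ and $ER^{-d}$ are at most $(e/d)^{k/2}$.

Let $s\le\rho_0^2$. Consider the $L_{q/p}$ norm of $s^{p/2}\fint_{B_{R\sqrt s}(y)}f^p\,dx$ with respect to normalized Lebesgue measure on $(t,t+s)$. It is at most $\hat f^pR^{-d}$ if $R<1$, and at most $\hat f^pR^{-k}$ if $1\le R\le\rho_0/\sqrt s$. For larger $R$ it is at most $Ns^{k/2}$, as one sees by covering with balls of radius $\rho_0$. By Minkowski's inequality, for small $s_0$ and $s\le s_0$,
\begin{equation}\label{size}
\Big(\fint_t^{t+s}\Lambda^q(t',y,s)\,dt'\Big)^{1/q}\le\big(2\hat f^p(e/d)^{k/2}+Ns^{k/2}\big)^{1/p}\le3\eps d^{-1/(2q)} .
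\end{equation}
If $q=\infty$, we can again take $\Psi=0$.

Let $q<\infty$. Choose $K'=K'(\eta,K,p,q)$ with $K\Lambda^p\le\eta+K'\Lambda^q$. By Jensen's inequality, $\Lambda^q(t,\cdot,s)\le2^qP_{s-u}\Lambda^q(t,\cdot,u)$ for $u\in(s/4,s/2)$. Fix $0\le\omega\in C_0^\infty(1/4,1/2)$ with unit integral and set
$$
H(t,\cdot,s)=2^qK'\int\omega(u/s)P_{s-u}\Lambda^q(t,\cdot,u)\,\frac{du}s,\qquad
\Psi(t,\cdot,s)=\int_t^\infty e^{-(t'-t)/s}H(t',\cdot,s)\,\frac{dt'}s .
$$
Then $H\ge K'\Lambda^q$ and $s\partial_t\Psi=\Psi-H$. In particular $\partial_t\Psi$ is bounded, since $f$ is bounded and $q>2$.

By \eqref{size}, $\Psi$ is an average over $u\le s/2$ of $P_{s-u}$ applied to functions bounded by $CK'\eps^q/\sqrt d$. So \eqref{heat} yields
$$
\Psi+\sqrt s|D\Psi|+s|D^2\Psi|\le CK'\eps^q/\sqrt d .
$$
The derivative $\partial_s\Psi$ equals $\frac12\Delta\Psi$ plus terms in which the weights are differentiated. The latter are estimated by \eqref{size}, and we get $s|\partial_s\Psi|\le CK'\eps^q$. For small $\eps$ this gives \eqref{psi}. \qed

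\medskip
Now we come to the main estimate. Take any $v\in\bF(\eps d^{-1/2},g)$, possibly zero, and set
$$
G=f+v+\sqrt g,\qquad K_0=50/(\delta\kappa).
$$

\begin{lemma}\label{key}
There are $\eta,K,\eps$, depending only on $\delta,p,q$, such that for $s_0,\Psi$ from Lemma \ref{gauge} and almost all $t$ the following holds. Let $h\le s_0$, let $\phi\ge0$, $\phi\not\equiv0$, be Lipschitz, and let $F=\phi^2\in C^2_b(\bR^d)$. Suppose that $(y,s)$ maximizes $s^\kappa e^{-\Psi(t,y,s)}P_sF(y)$ over $\bR^d\times(0,h]$. Then, with $\gamma=\gamma_{y,s}$ and $N=N(d,\delta,p,q)$,
\begin{equation}\label{keyest}
\int LF\,d\gamma+K_0\|G\phi\|^2+\partial_t\Psi\,\|\phi\|^2
\le\frac\delta4\|D\phi\|^2+\Big(Ng+\frac1h-\frac{\delta\kappa}{2s}\Big)\|\phi\|^2 .
\end{equation}
\end{lemma}

Proof. Let $\bar a=\int a\,d\gamma$ and $A=a-\bar a$.

\emph{Step 1.} Using only that $0\le\Psi\le1$, we show that for $\eta\in(0,1)$ and $\eps\le\eps(\eta,\delta,p)$
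\begin{equation}\label{step}
\|\phi D^*A\|^2+\|G\phi\|^2\le C\eta\|D\phi\|^2+\Big(\frac{C\eta+C_\eta\Lambda^p}s+Ng\Big)\|\phi\|^2,
\end{equation}
where $N$ depends on $\eta$ and $\eps$ as well. We may assume that $y=0$, $s=1$ and $\|\phi\|=1$. Indeed, the dilation by $\sqrt s$ multiplies $Da,f,v,\sqrt g$ by $\sqrt s$, and it changes neither $\Lambda$ nor the constant $\eps d^{-1/2}$. By the maximum property, $\phi$ then satisfies the hypotheses of Lemma \ref{sob}.

If $\pi$ is the density of $\gamma$, integration by parts gives $\int|D(\psi\sqrt\pi)|^2dx\le\|D\psi\|^2+\frac d2\|\psi\|^2$. Hence
\begin{equation}\label{gform}
\|v\psi\|^2\le\eps^2\|\psi\|_\star^2+g\|\psi\|^2,
\end{equation}
and in case (F) the same holds for $f$. In case (M), by Lemma \ref{sob} and since $2\varrho'<p$,
$$
\|f\phi\|^2\le\Lambda^2\|\phi\|_\varrho^2\le2\eta\cE+C_\eta\Lambda^p .
$$
This takes care of $\|G\phi\|$. For the other term note that $|DA|\le C(f+\sqrt g)$.

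Suppose that $g\le\eps^2$. In case (M), \eqref{meyer} gives $\|\phi D^*A\|^2\le C(\Lambda^2+\eps^2)\|\phi\|_\varrho^2$, and we use Lemma \ref{sob} as before. In case (F), \eqref{gform} lets us apply Lemma \ref{form} with $\theta=C\eps$. Since $\|\phi\|_4^2\le C\cE$, it suffices to choose first $R$ large and then $\eps$ small.

Suppose that $g>\eps^2$. Then any constant $N$ can be included in the term $Ng$, and we can afford the bound $|D^*A|\le C|x|+C\sqrt d(f+\sqrt g)$. In case (M) it gives
$$
\|\phi D^*A\|^2\le N(1+\Lambda^2)\|\phi\|_\varrho^2+Ng\le\eta\cE+\Lambda^p+N+Ng ,
$$
again because $2\varrho'<p$. In case (F), by \eqref{gform}, it gives
$$
\|\phi D^*A\|^2\le N\|\phi\|_\varrho^2+C\eps^2\|D\phi\|^2+N+Ng\le(\eta+C\eps^2)\cE+N+Ng .
$$
This proves \eqref{step}.

\emph{Step 2.} Return to the original scale and let $Z=P_sF(y)=\|\phi\|^2$. At the maximum point $D^2Z\le Z(D^2\Psi+D\Psi\otimes D\Psi)$. By \eqref{psi} this implies
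$$
\partial_sZ=\tfrac12\Delta Z\le\eta Z/s,\qquad(\bar a-\delta I)^{ij}D_{ij}Z\le C\eta Z/s .
$$
If $s<h$, we also have $\partial_sZ=(\partial_s\Psi-\kappa/s)Z$. So in all cases $\partial_sZ\le((\eta-\kappa)/s+\kappa/h)Z$, and
$$
\tfrac12\bar a^{ij}D_{ij}Z\le\big((C\eta-\delta\kappa)/s+1/h\big)Z .
$$
Furthermore,
$$
\int LF\,d\gamma-\tfrac12\bar a^{ij}D_{ij}Z=\int\phi(D^*A+2b)\cdot D\phi\,d\gamma
\le\frac\delta8\|D\phi\|^2+C\big(\|\phi D^*A\|^2+\|G\phi\|^2\big).
$$
By \eqref{step}, the left side of \eqref{keyest} is therefore at most
$$
\Big(\frac\delta8+C\eta\Big)\|D\phi\|^2+\Big(\frac{C\eta-\delta\kappa+C_\eta\Lambda^p+s\partial_t\Psi}s+\frac1h+Ng\Big)Z .
$$
Choose $\eta$ with $(C+2)\eta\le\delta\kappa/8$, then $K=C_\eta\vee1$, and then $\eps$. The result follows from \eqref{psi}. \qed

\medskip
Fix this $\eps$ and a horizon $T$. Until the end of the section the constants $N$ depend on $g$ only through a bound for $\int_0^Tg\,dt$.

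We will twice differentiate a function $\cN(t)=\max_zY(t,z)$. Each time $Y$ is locally Lipschitz in $t$ uniformly in $z$, and $\partial_tY$ is continuous in $z$ locally uniformly in $t$. Then $\cN$ is locally Lipschitz, and for almost every $t$ all the functions $Y(\cdot,z)$ and $\cN$ are differentiable at $t$. For such $t$ we have $\cN'(t)=\partial_tY(t,z)$ at any maximum point $z$. Maximum points will exist because our $F$ are bounded and vanish as $|x|\to\infty$.

Let $x^{t,x}_s$, $s\ge t$, be the solution starting from $x$ at time $t$. For $\varphi\in C_0^\infty(\bR^d)$ set
\begin{equation}\label{um}
u(t,x)=E\varphi(x_T^{t,x}),\qquad m_{ij}(t,x)=E\,D_i[\varphi(x_T^{t,x})]\,D_j[\varphi(x_T^{t,x})].
\end{equation}

\begin{lemma}\label{matrix}
For $t\in[0,T]$ and $s\le s_0$ we have $P_s|m(t,\cdot)|^2\le Ns^{-\kappa}$. Consequently, the $L_4$ norms of $Du(t,\cdot)$ over unit balls and the $C^{1/2}(\bR^d)$ norm of $u(t,\cdot)$ are at most $N$, and $|m|\in\bF(N,N)$ on $[0,T]$.
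\end{lemma}

Proof. Let $S_k=(D_j\sigma^{ik})_{ij}$, $B=(D_jb^i)_{ij}$ and $m_{(k)}=\sigma^{lk}D_lm$. Kolmogorov's equation for the pair formed by the solution and its derivative in $x$ reads
$$
\partial_tm+Lm+S_k^*m_{(k)}+m_{(k)}S_k+S_k^*mS_k+B^*m+mB=0 .
$$
Put $\phi=|m|$ and $F=\phi^2$. Since $4|m||m_{(k)}||S_k|\le\frac12|m_{(k)}|^2+8|S_k|^2F$, we get
$$
-\partial_tF\le LF-\frac\delta2|Dm|^2+10G^2F+4m_{il}m_{lj}D_jb^i .
$$
For $\gamma=\gamma_{y,s}$ the integral of the last term is, by the rescaled \eqref{ls},
\begin{align*}
4\int b^i\big(m_{il}(D^*m)_l-m_{lj}D_jm_{il}\big)\,d\gamma
&\le4\|G\phi\|\big(2\|Dm\|+s^{-1/2}\|\phi\|\big)\\
&\le\frac\delta4\|Dm\|^2+\frac{\delta\kappa}{2s}\|\phi\|^2+(K_0-10)\|G\phi\|^2 .
\end{align*}
Let $\cN(t)$ be the maximum of $s^\kappa e^{-\Psi}P_sF(y)$ over $\bR^d\times(0,s_0]$. As $|D\phi|\le|Dm|$, Lemma \ref{key} gives $-\cN'\le(Ng+1/s_0)\cN$. Also $\cN(T)\le\sup|D\varphi|^4$. This proves the first assertion.

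Since $|Du|^2\le|m|$, we have $\fint_{B_\rho(x)}|Du|^4\le N\rho^{-2\kappa}$ for $\rho\le1$, and Morrey's lemma gives the H\"older bound. Finally, $(1-\Delta/2)^{-1}|m|^2=\int_0^\infty e^{-s}P_s|m|^2ds\le N$. By Schur's test the operator $|m|(1-\Delta/2)^{-1}|m|$ has norm at most $N$ in $L_2(\bR^d)$, which is the last assertion. \qed

\medskip
In the next proof the exponent varies with time, as in the method of Gross and Davies (see \cite{Da}).

\begin{lemma}\label{occ}
Let $V$ be regular and $0\le V\le G^2$. Then for $t_0\le T$ the solution of \eqref{sde} satisfies
$$
E\int_{t_0/2}^{t_0}V(t,x_t)\,dt\le N ,
$$
with $N$ independent of $t_0$, $x$ and $V$.
\end{lemma}

Proof. We may assume that $V=0$ for $t<t_0/2$. Take a nonzero $\varphi\in C_0^\infty$ with $0\le\varphi\le1$. In this proof only, let
$$
u(t,x)=E\varphi(x^{t,x}_{t_0})\exp\int_t^{t_0}V(s,x_s^{t,x})\,ds ,
$$
so that $\partial_tu+Lu+Vu=0$. It suffices to show that $u(0,x)\le N$ with $N$ independent of $\varphi$.

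For $t\in(0,t_0]$ set $r=2t_0/t$ and $h=ct$, where $c=(\delta/4)\wedge(s_0/T)$. Let $\phi=u^{r/2}$, $F=u^r$, and
$$
\cN(t)=\max_{y\in\bR^d,\ 0<\theta\le1}\theta^\kappa e^{-\Psi(t,y,\theta h)}P_{\theta h}F(t,\cdot)(y).
$$
At a maximum point put $s=\theta h$, $\gamma=\gamma_{y,s}$ and $Z=P_sF(y)$. Differentiation gives
\begin{multline*}
-rZ\frac d{dt}\frac{\log\cN}r=-\int ru^{r-1}\partial_tu\,d\gamma+\frac1t\int F\log\frac FZ\,d\gamma+Z\partial_t\Psi\\
+\frac Zt\Big(\kappa\log\frac hs+\Psi-s\partial_s(\log Z-\Psi)\Big).
\end{multline*}
We have $r\ge2$, and $r\le4$ where $V\ne0$. Hence
$$
-ru^{r-1}\partial_tu\le LF-\delta|D\phi|^2+4G^2F .
$$
By \eqref{ls} the second term is at most $(2s/t)\|D\phi\|^2\le(\delta/2)\|D\phi\|^2$. The maximum property gives $-s\partial_s(\log Z-\Psi)\le\kappa$, so the last term is at most $(c\kappa/s+2/t)Z$. By Lemma \ref{key} the whole right side is at most $N(g+1/t)Z$. Therefore
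$$
-\frac d{dt}\frac{\log\cN}r\le Ng+\frac N{t_0}.
$$
As $\cN(t_0)\le1$, we obtain $\cN^{1/r}\le N$ on $(0,t_0]$. By Jensen's inequality $P_hu(t,\cdot)(x)\le(e\cN)^{1/r}\le N$. It remains to let $t\downarrow0$. \qed

\begin{corollary}\label{cor}
The solution of \eqref{sde} satisfies
\begin{equation}\label{ui}
E\int_0^T\big(|b|^{3/2}+|m|^{3/2}\big)(t,x_t)\,dt\le N ,
\end{equation}
and it has property {\rm(a)} with constants independent of the smoothness of $\sigma,b$.
\end{corollary}

Proof. Lemma \ref{occ} applies to $V=|b|^2$. By Lemma \ref{matrix} it also applies to a small multiple of $|m|^2$, after $g$ is replaced by $g+1$. By H\"older's inequality the part of \eqref{ui} over $(t_0/2,t_0)$ is at most $Nt_0^{1/4}$. Summing over $t_0=2^{-j}T$ gives \eqref{ui}.

Let $0\le V\in C_0^\infty(\bR^{d+1})$ and define $q_1<q_0$ by $d/p_0+2/q_1=2$. The inequalities of H\"older, Sobolev and Young show that $\sqrt V\in\bF(\eps d^{-1/2},N\|V(t,\cdot)\|_{L_{p_0}}^{q_1})$. Apply Lemma \ref{occ}, with $g$ increased accordingly, to $VI_{(t_0/2,t_0)}$ divided by its $L_{p_0,q_1}$ norm. We get
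$$
E\int_{t_0/2}^{t_0}V(t,x_t)\,dt\le Nt_0^{1/q_1-1/q_0}\|V\|_{L_{p_0,q_0}}.
$$
Summation gives (a) with $k=1$, for any starting point and any starting time in $[0,T]$. The Markov property gives it for all $k$, and approximation gives it for Borel $V$. \qed

\section{Compactness and the existence of solutions}\label{exist}

Now $\sigma$ and $b$ only satisfy Assumption \ref{ass}. Mollification may make $\sigma$ degenerate, so we add some noise. Let $w'$ be a $d$-dimensional Wiener process independent of everything else, and $W=(w,w')$.

Let $\zeta\in C_0^\infty(B_1)$ be the square of a smooth function, with unit integral, and $\zeta_n(x)=n^d\zeta(nx)$. Let $\beta:\bR\to[0,\sqrt\delta]$ be smooth, equal to $\sqrt\delta$ on $(-\infty,\delta/2]$ and to $0$ on $[3\delta/4,\infty)$. Take any integers $k(n)\ge n$ and set, with convolutions in $x$,
$$
\hat\sigma^n=\sigma*\zeta_n,\qquad
\sigma^n=\big(\hat\sigma^n,\ \beta(\hat\sigma^n\hat\sigma^{n*})\big),\qquad
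b^n=(bI_{|b|\le n})*\zeta_{k(n)} .
$$
These functions are regular, and the eigenvalues of $a^n=\sigma^n\sigma^{n*}$ lie in $[\delta/2,2/\delta]$. On symmetric matrices with the norm $|\cdot|$ the map $\beta$ has Lipschitz constant $\sup|\beta'|$. Hence $|D\sigma^n|\le C|D\sigma|*\zeta_n$. Furthermore, $\sigma^n\to(\sigma,0)$ and $Da^n\to Da$ (a.e.), and $b^n\to b$ in $L_{2,\rm loc}$.

Mollification preserves the classes $\bM_{p,q}(K)$ and $\bF(K,g)$. So $\sigma^n,b^n$ satisfy Assumption \ref{ass} with $\delta/2$, $C\eps$, $Cg$ in place of $\delta,\eps,g$. We choose $\eps$ in Theorem \ref{main} so that $(C+1)\eps$ is the constant fixed in Section \ref{aux} for $\delta/2$.

Let $x^n_t$ solve \eqref{sde} with $\sigma^n,b^n,W$ in place of $\sigma,b,w$, and let $L^n,u^n,m^n$ be the corresponding objects from \eqref{um}. The estimates of Section \ref{aux} hold uniformly in $n$ and in the choice of $k(n)$. By \eqref{ui} the laws of $x^n$ are tight in $C([0,T],\bR^d)$.

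\begin{lemma}\label{compact}
For $T>0$ and $\varphi\in C_0^\infty(\bR^d)$ the sequence $\xi_n=\varphi(x^n_T)$ is relatively compact in $L_2(\Omega)$.
\end{lemma}

Proof. \emph{Step 1: $Du^n$ is relatively compact in $L_{2,\rm loc}((0,T)\times\bR^d)$.} We have
$$
\partial_tu^n+\tfrac12\dv(a^nDu^n)=(\tfrac12\dv a^n-b^n)\cdot Du^n .
$$
Here $u^n$ is bounded and $Du^n$ is bounded in $L_{4,\rm loc}$, so the right side is bounded in $L_{4/3,\rm loc}$. By the Aubin--Lions lemma, any subsequence of $u^n$ has a further one converging in $L_{4,\rm loc}$. Along it, multiply the difference of the equations for $u^n$ and $u^l$ by $\chi^2(u^n-u^l)$, where $\chi\in C_0^\infty((0,T)\times\bR^d)$, and integrate. Since $a^n-a^l\to0$ in $L_{2,\rm loc}$, we get $\int\chi^2|Du^n-Du^l|^2\,dxdt\to0$.

\emph{Step 2: each chaos is compact.} Let $J_j$ be the projection on the $j$th Wiener chaos of $W$. We show by induction on $j$ that $J_j\xi_n$ is relatively compact for all $T$ and $\varphi$. This is clear for $j=0$. Suppose it holds for $j$. By It\^o's formula
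$$
\xi_n=E\xi_n+\int_0^TU^n(t,x^n_t)\,dW_t,\qquad U^n=\sigma^{n*}Du^n .
$$
Any subsequence has a further one along which $U^n$ converges locally in measure, and we pass to it. Since $|U^n|^2\le C|m^n|$, estimate \eqref{ui} gives $E\int_0^T|U^n(t,x^n_t)|^3dt\le N$. By this and tightness, we may truncate $U^n$ and cut it off for large $|x|$, with an error in $L_2(\Omega\times(0,T))$ that is small uniformly in $n$. The truncated functions converge in $L_{d+2,d+2}$. So, by (a), for each $\eta>0$ there is $U\in C_0^\infty(\bR^{d+1})$ with
$$
\limsup_nE\int_0^T|U^n-U|^2(t,x_t^n)\,dt\le\eta .
$$
By tightness again, for a fine partition $\{t_i\}$ of $[0,T]$,
$$
\limsup_nE\Big|\xi_n-E\xi_n-\sum_iU(t_i,x^n_{t_i})\cdot(W_{t_{i+1}}-W_{t_i})\Big|^2\le2\eta .
$$
The projection $J_{j+1}$ of the sum is $\sum_iJ_j[U(t_i,x^n_{t_i})]\cdot(W_{t_{i+1}}-W_{t_i})$, which is relatively compact by the induction hypothesis. Hence $J_{j+1}\xi_n$ is totally bounded along our subsequence. This completes the induction.

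\emph{Step 3: the tails.} The Malliavin derivative of $\xi_n$ at time $t$ is $\sigma^{n*}(t,y)D_y[\varphi(x_T^{n,t,y})]$ at $y=x^n_t$, and the flow after time $t$ is independent of $x^n_t$. Therefore, by \cite[Proposition 1.2.2]{Nu} and \eqref{ui},
$$
\sum_jjE|J_j\xi_n|^2=E\int_0^T\tr(a^nm^n)(t,x^n_t)\,dt\le N .
$$
Together with Step 2 this proves the lemma. \qed

\begin{lemma}\label{max}
In case (M), $Mf\in\bM_{p,q}(N)$. In case (F), $Mf\in\bF(N,N(1+g))$.
\end{lemma}

Proof. For $\rho\le1$, on $B_\rho(z)$ we have
\begin{equation}\label{split}
Mf\le M(fI_{B_{2\rho}(z)})+N\sup_{j\ge0,\ 2^j\rho\le4}\fint_{B_{2^j\rho}(z)}f\,dx .
\end{equation}
In case (M) the Morrey condition extends to all radii up to $4$ with a larger constant. The first term is estimated by the maximal theorem at each time. The normalized $L_q(t,t+\rho^2)$ norm of the $j$th average is at most $N2^{-j(1-2/q)}/\rho$, and these numbers are summable in $j$.

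In case (F) we use a theorem of Maz'ya and Verbitsky \cite{MV}: if $d\ge3$, then $M$ maps $\bF(1,0)$ into $\bF(N(d),0)$. Fix $t$ and take $\rho=(1+g(t))^{-1/2}$. A cutoff and Sobolev's inequality show that $fI_{B_{2\rho}(z)}\in\bF(N,0)$. The second term in \eqref{split} is at most $N/\rho$. A partition of unity at scale $\rho$ finishes the proof. \qed

\begin{theorem}\label{Wsol}
Equation \eqref{sde} has a solution that is adapted to the filtration of $W$ and has properties {\rm(a)} and {\rm(b)}.
\end{theorem}

Proof. By Lemma \ref{compact} and tightness, a subsequence of $x^n$ converges in probability at all rational times. Hence it converges in probability, locally uniformly in $t$, to a continuous $\cF^W_t$-adapted process $x_t$. Property (a) passes to the limit for $V\in C_0^\infty$ and then extends to Borel $V$.

Approximating $b$ and $\sigma$ by continuous functions and using (a), we see that $b^n(t,x^n_t)\to b(t,x_t)$ and $\sigma^n(t,x^n_t)\to(\sigma(t,x_t),0)$ in measure on $\Omega\times(0,T)$. By \eqref{ui} and the boundedness of $\sigma^n$, we can pass to the limit in the equation.

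To prove (b), take $\eta>0$ so small that $\eta Mf$ satisfies the same condition, (M) or (F), as $f$, with a larger $g$. The regular functions $v_l=\eta(Mf\wedge l)*\zeta_l$ satisfy it too. By our choice of $\eps$ we may add $v_l$ to the majorant of $|D\sigma^n|+|b^n|$. Then Lemma \ref{occ} gives $E\int_s^Tv_l^2(t,x^n_t)\,dt\le N$, with $N$ independent of $n$ and $l$. Let $n\to\infty$ and then $l\to\infty$. By (a) the process spends no time in null sets, so Fatou's lemma yields $E\int_s^T(Mf)^2(t,x_t)\,dt<\infty$. It remains to note that $|b|+M|D\sigma|\le2Mf+2\sqrt g$ (a.e.). \qed

\section{Uniqueness and the proof of Theorem \ref{main}}\label{uniq}

Let $y_t$ be a solution of \eqref{sde} with property (b). Put $Q=|b|+M|D\sigma|$. Fix $0<s<T$ and $R>0$, and set
$$
\tau=\inf\Big\{t\ge s/2:\ |y_t|+\int_{s/2}^tQ^2(r,y_r)\,dr\ge R\Big\}.
$$
By (b), $P(\tau\le T)\to0$ as $R\to\infty$.

We have $E\int_{s/2}^{\tau\wedge T}|b(t,y_t)|\,dt<\infty$. Under this condition Krylov's estimate (\cite[Section 1.1]{Kr2}) says that $E\int_{s/2}^{\tau\wedge T}V(t,y_t)\,dt\le N\|V\|_{L_{d+1}}$ for $V\ge0$. So the measure $P(y_t\in dx,\,t<\tau)\,dt$ has a density $\mu$ on $(s/2,T)\times\bR^d$. It vanishes for $|x|>R$, and $\int Q^2\mu\,dxdt\le R$.

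The next lemma is an entropy estimate of the kind found in \cite{BKRS}.

\begin{lemma}\label{fisher}
$D\sqrt{1+\mu}\in L_2((s,T)\times\bR^d)$.
\end{lemma}

Proof. For $n\ge2$ let $\mu^n(t,x)=E\zeta_n(x-y_t)I_{t<\tau}$. By It\^o's formula
$$
\mu^n(t,x)=\mu^n(s/2,x)+\int_{s/2}^t\dv j^n\,dr-E\zeta_n(x-y_\tau)I_{s/2<\tau\le t},
$$
where $j^n=\frac12\dv((a\mu)*\zeta_n)-(b\mu)*\zeta_n$. The last expectation is nondecreasing in $t$.

Let $\tilde a(t,x)$ be the average of $a(t,\cdot)$ over $B_{1/n}(x)$, and write $j^n=\frac12\tilde aD\mu^n+e^n$. For almost all $(t,z)$ and $|x-z|\le1/n$, Poincar\'e's inequality gives $|a(t,z)-\tilde a(t,x)|\le Nn^{-1}M|D\sigma|(t,z)$. Hence
$$
|e^n|\le N(Q\mu)*(\zeta_n+n^{-1}|D\zeta_n|).
$$
Since $|D\zeta|^2/\zeta$ is bounded, the Cauchy inequality yields $\int|e^n|^2/(1+\mu^n)\,dxdt\le NR$.

Let $\Phi(r)=(1+r)\log(1+r)-r$ and
$$
H(t)=\int\Phi(\mu^n)\,dx,\qquad I(t)=\int\frac{|D\mu^n|^2}{1+\mu^n}\,dx .
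$$
The function $\Phi$ is nonnegative and increasing on $[0,\infty)$. So the chain rule for functions of bounded variation gives
$$
-H(t)\le H(T)-H(t)\le-\int_t^T\!\!\int\frac{D\mu^n\cdot j^n}{1+\mu^n}\,dxdr\le-\frac\delta4\int_t^TI\,dr+N .
$$
For $\psi=\sqrt{1+\mu^n}-1$ we have $\int\psi^2dx\le1$ and $\Phi(\mu^n)\le N(\psi^2+\psi^{2+1/d})$. By the Gagliardo--Nirenberg inequality, $H\le N(1+I^{1/4})$. Integrating the previous display in $t$, we see that the finite number $X=\int_{s/2}^T(t-s/2)I\,dt$ satisfies
$$
X\le N+N\int_{s/2}^TI^{1/4}dt\le N+NX^{1/4}.
$$
So $X\le N$ uniformly in $n$, and we let $n\to\infty$. \qed

\begin{lemma}\label{marg}
Any two solutions $y,y'$ of \eqref{sde} with property {\rm(b)} have the same one-dimensional distributions.
\end{lemma}

Proof. Fix $\varphi\in C_0^\infty$ and $s,T,R$, and define $\tau,\mu$ and $\tau',\mu'$ as above. Choose $k(n)$ in Section \ref{exist} so large that $\int_s^T\!\int|b-b^n|^2(\mu+\mu')\,dxdt\to0$. Set
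$$
\pi^n=\mu(b-b^n)-\tfrac12\dv\big(\mu(a-a^n)\big).
$$
Since $|Da^n|\le NQ$, Lemma \ref{fisher} and dominated convergence give
$$
\int_s^T\!\!\int\frac{|\pi^n|^2}{1+\mu}\,dxdt\to0 .
$$
For $z=u^n$ or $z=(u^n)^2$, It\^o's formula and integration by parts yield
$$
E\big[z(T\wedge\tau,y_{T\wedge\tau})-z(s,y_s)\big]I_{s<\tau}
=\int_s^T\!\!\int_{B_R}\big(\mu(\partial_t+L^n)z+\pi^n\cdot Dz\big)\,dxdt .
$$
First take $z=(u^n)^2$. Then $(\partial_t+L^n)z\ge(\delta/2)|Du^n|^2$. With Lemma \ref{matrix} this shows that $X_n=\int_s^T\!\int_{B_R}(1+\mu)|Du^n|^2\,dxdt$ satisfies $X_n\le N+NX_n^{1/2}$. So $X_n$ is bounded.

Now take $z=u^n$. The right side tends to zero, and the H\"older bound of Lemma \ref{matrix} gives
$$
\limsup_n|E\varphi(y_T)-u^n(s,x)|\le4\sup|\varphi|\,P(\tau\le T)+NE(1\wedge|y_s-x|^{1/2}),
$$
with $N$ independent of $s$ and $R$. The same holds for $y'$ with the same $u^n$. Letting $R\to\infty$ and then $s\downarrow0$, we get $E\varphi(y_T)=E\varphi(y'_T)$. \qed

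\medskip
{\bf Proof of Theorem \ref{main}.} Let $y$ be any solution with property (b). Add an independent $w'$ to its probability space, and let $x_t$ be the solution from Theorem \ref{Wsol}.

For a bounded deterministic $h=(h',h'')$ with values in $\bR^{d_1}\times\bR^d$, put
$$
e_h=\exp\Big(\int_0^Th\,dW-\frac12\int_0^T|h|^2dt\Big).
$$
Under the measure $e_hP$, both $x$ and $y$ solve \eqref{sde} with a new Wiener process and the drift $b+\sigma h'I_{t\le T}$, and both have property (b). This drift satisfies Assumption \ref{ass} with the same $f$ and a larger $g$. By Lemma \ref{marg}, $Ee_h\varphi(y_T)=Ee_h\varphi(x_T)$.

The $e_h$ are total in $L_2(\cF^W_T)$, so $E(\varphi(y_T)\mid\cF^W_T)=\varphi(x_T)$. Using this for $\varphi$ and $\varphi^2$, we find $E|\varphi(y_T)-\varphi(x_T)|^2=0$. Hence $y=x$.

It remains to get rid of $w'$. Let $w''$ be a further independent copy of $w'$. The solution built from $(w,w'')$ has property (b), so it coincides with $x$. Thus $x_t$ is measurable with respect to both $\cF_t^{w,w'}$ and $\cF_t^{w,w''}$, and by independence it is $\cF^w_t$-measurable. \qed

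\section{Proof of Theorem \ref{sharp}}\label{examples}

{\em The equations.} Write $x=(x',x'')$ with $x'\in\bR^2$. Let $\lambda,R\ge1$ be absolute constants, to be chosen in this order. For $t\in[1,4)$ set
$$
S_t=\{x:\ x'=0,\ |x''|^2=(d-2)t\},\qquad\chi(t,x)=1\wedge\big(2-R^{-1}\dist(x,S_t)\big)_+ .
$$
Let $(i,j)=(1,2)$ for $t\in[1,2)$ and $(i,j)=(2,1)$ for $t\in[2,3)$. On $[1,3)$ let $dx^l=dw^l$ for $l\ne j$, and let
$$
dx^j=dw^j+\lambda\chi\sin x^i\,dt\qquad\text{or}\qquad
dx^j=\cos(\lambda\chi x^i)\,dw^j+\sin(\lambda\chi x^i)\,dw^{d+1}
$$
in the first and the second equation, respectively. On $[3,4)$ let $dx^l=dw^l$ for all $l$. Extend the coefficients to $t>0$ by
$$
\sigma(4t,2x)=\sigma(t,x),\qquad2b(4t,2x)=b(t,x).
$$
For $t\le0$ take them as on $[3,4)$.

Since $|x^i|\le2R$ where $\chi\ne0$, on $[1,4)$ the coefficients are Lipschitz in $x$ with constant $3\lambda$. It follows that $|D\sigma|+|b|\le f_0$ with $K=6\lambda\vee(2R+1)$. Also $|b|\le2\lambda t^{-1/2}$. Below, $C(\lambda)$ depends only on $\lambda$.

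\medskip
{\em Weak existence and uniqueness.} The solutions started from $0$ at times $4^{-k}$ are tight, and any limit solves \eqref{sde} with $x=0$.

For any solution, the laws $\nu_k$ of $2^{-k}x_{4^k}$, $k\in\mathbb Z$, have bounded second moments and satisfy $\nu_{k+1}=\nu_k\Pi$ with one Markov kernel $\Pi$. Because of the stage $[3,4)$, for $x$ in any ball the measures $\Pi(x,\cdot)$ dominate a common nonzero measure. Given two solutions, let $v_k$ be the total variation of $\nu_k-\nu_k'$. It is nonincreasing in $k$.

Suppose that $v_{k_0}>0$. Then for all $k\le k_0$ the positive and the negative part of $\nu_k-\nu_k'$ each give mass at least $v_{k_0}/4$ to one fixed ball. So $v_{k+1}\le v_k-c$ for these $k$, with $c>0$, which is impossible. Hence $\nu_k=\nu_k'$ for all $k$. Since the coefficients are Lipschitz away from $t=0$, the joint law of $(x,w)$ is unique.

\medskip
{\em There is no strong solution.} Suppose that $x=\Phi(w)$ is one. Obtain $w^{(s)}$ from $w$ by replacing the increments on $[0,s]$ of all components other than $w^3,\dots,w^d$ with independent copies. Put
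$$
y=\Phi(w^{(1)}),\qquad z_k=2^{-k}(x_{4^k}-y_{4^k})\in\bR^2\times\{0\},\quad k\ge0 .
$$
By scaling and uniqueness of the joint law, $z_k$ is distributed as the value at time $1$ of $\Phi(w)-\Phi(w^{(4^{-k})})$. The processes $w^{(s)}$ have the law of $w$ and tend to $w$ in probability as $s\downarrow0$. By Lusin's theorem,
\begin{equation}\label{zero}
z_k\to0\quad\text{in probability.}
\end{equation}
We have $E|z_k|\le C(\lambda)$. Moreover, $z_0$ has a bounded density on $\bR^2$ owing to the stage $[3/4,1)$, so $E|\log|z_0||<\infty$. Put $\ell_k=\log(2|z_{k+1}|/|z_k|)$. We will show that $\liminf E\ell_k\ge1>\log2$. Then $E\log|z_k|\to\infty$, which is a contradiction.

Rescale $[4^k,4^{k+1}]$ to $[1,4]$. There $x$ and $y$ solve one equation with the same noise. Let $\bar x,\bar y$ solve the equation with $\chi\equiv1$ and have the same values as $x,y$ at time $1$. Define $\bar\ell_k$ from them in the same way. It\^o's formula for the logarithm of the distance and the Lipschitz bound give $E\ell_k^2+E\bar\ell_k^2\le C(\lambda)$.

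Next, $\ell_k=\bar\ell_k$ unless $x$ or $y$ gets to distance $R$ from $S_t$ at some $t\in[1,4]$. For these $t$
$$
\dist(x_t,S_t)\le|x'_t|+\big||x''_t|^2-(d-2)t\big|/\sqrt{d-2}.
$$
Since $x''$ is a Wiener process, Doob's inequality bounds the second moment of the supremum of the right side by $C(\lambda)$. The same holds for $y$. Therefore
\begin{equation}\label{cut}
|E\ell_k-E\bar\ell_k|\le C(\lambda)/R .
\end{equation}

During the stage $(i,j)$ the difference $z=\bar x-\bar y$ keeps its coordinate $z^i$, and $z^j$ turns into $z^j+\lambda z^i\beta\xi$. In the first equation $\beta=\sin(z^i/2)/(z^i/2)$, and given the past, $\xi$ has the law of $\int_0^1\cos(\alpha+w^1_t)\,dt$ for some $\alpha$. In the second, $\beta=\sin(\lambda z^i/2)/(\lambda z^i/2)$, and given the past, $\xi$ is standard normal. In both, $|\beta|\le1$, $E|\xi|\le1$, and $\beta\ge1/2$ if $|z^i|\le1/\lambda$.

These laws of $\xi$ form a weakly compact family, and they have no atoms. To see the latter, write $w^1_t=\theta_t+tu$, where the bridge $\theta$ is independent of $u=w^1_1$. As a function of $u$, the integral is the Fourier transform of a nonzero bounded function supported in $[-1,1]$. So it is analytic and not constant. By compactness there is an absolute constant $\eta\in(0,1)$ such that
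$$
P\big(|c_1+c_2\beta\xi|\le\eta(|c_1|+|c_2|)\big)\le1/10
$$
for all these laws, all $\beta\in[1/2,1]$ and all $(c_1,c_2)\ne0$.

Apply this to both stages and use \eqref{zero}. With probability at least $4/5-o(1)$, the second coordinate of $z$ after the first stage is at least $\eta|z_k|$ in absolute value, and the first coordinate after the second stage is at least $\eta^2\lambda|z_k|$. In any case, a stage divides $|z|$ by at most $\lambda(1+|\xi|)$. So, if $\eta^2\lambda\ge1$,
$$
\liminf_kE\bar\ell_k\ge\tfrac45\log(\eta^2\lambda)-\tfrac25\log\lambda-2 .
$$
Choose $\lambda$ to make the right side at least $2$, and then $R$ to make the right side of \eqref{cut} at most $1$. This gives $\liminf E\ell_k\ge1$.

\medskip
{\em The size of $f_0$.} On the support of $f_0$ we have $|x|\le(K+1)\sqrt{dt}$. Hence for $p\le d$ and any ball $B$ of radius $\rho$
$$
\rho\Big(\fint_Bf_0^p\,dx\Big)^{1/p}\le\rho\Big(\fint_Bf_0^d\,dx\Big)^{1/d}\le K(K+1)\sqrt d .
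$$
Also $f_0\le K(K+1)\sqrt d/|x|$, so Hardy's inequality gives $f_0\in\bF(6K(K+1)d^{-1/2},0)$.

Finally, let $q<\infty$ and $d\ge2p\vee16K^2$. By scaling it suffices to consider $\rho=1$. Let $X$ be uniformly distributed in a unit ball $B$, and $\theta(r)=P(||X|-r|\le Kr/\sqrt d)$. The substitution $r=\sqrt{dt}$ gives
$$
\int_0^\infty\Big(\fint_Bf_0^p\,dx\Big)^{q/p}dt=2K^qd^{q/2-1}\int_0^\infty r^{1-q}\theta^{q/p}(r)\,dr .
$$
We have to show that the last integral is at most $C(p,q)/\sqrt d$.

For $r\le1/4$ we have $\theta(r)\le(2r)^d\le2^{-d/2}(2r)^p$, so this part is exponentially small in $d$. Let $\nu\ge1/2$ be the median of $|X|$. By concentration of measure on the ball \cite{Le2}, $P(||X|-\nu|\ge u)\le Ce^{-cdu^2}$ with absolute constants $C,c>0$. On the event defining $\theta(r)$ we have $|r-\nu|\le2||X|-\nu|+2K\nu/\sqrt d$. Therefore
$$
\theta(r)\le Ce^{-cd\dist^2(r,J)/4},\qquad J=\{r:\ |r-\nu|\le2K\nu/\sqrt d\}\subset[\nu/2,3\nu/2].
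$$
The integral over $J$ is at most $C\nu^{2-q}/\sqrt d\le C/\sqrt d$. The integral over $[1/4,\infty)\setminus J$ is also at most $C/\sqrt d$. The theorem is proved. \qed

\end{document}
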